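\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Standing waves of large mass for SP equations]{Morse index and instability of standing waves of large mass for Schr\"odinger-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for $2<p<3$, the Morse index of a standing wave of
$$i\psi_t+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^3$$
grows at least linearly with its mass. Hence, for large $L^2$-norm, the energy has no constrained local minimizer and every positive standing wave is orbitally unstable. This covers the Slater exponent $p=\frac83$. For $3<p<\frac{10}3$ and large norm, exactly one positive standing wave is stable up to translations, namely the minimizer found by Bellazzini and Siciliano. The main tool is a finiteness lemma for point charges in equilibrium. In the last section it is used to extend the ionization bound of Thomas-Fermi-Dirac-von Weizs\"acker theory from absolute to local minimizers.
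\end{abstract}

\section{Introduction}
The subject of this paper is the Schr\"odinger-Poisson equation
\begin{equation}\label{SP}
i\psi_t+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^3
\end{equation}
with $2<p<10/3$. The value $p=8/3$ comes from Slater's approximation of the exchange energy. Solutions with data in $H^1(\R^3;\C)$ exist for all times (see \cite{C}). They conserve the $L^2$-norm and the energy
$$I(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_u|u|^2-\frac1p\int|u|^p,\qquad \phi_u=|x|^{-1}*|u|^2 .$$

A standing wave $\psi=e^{i\omega t}u(x)$ corresponds to a solution $(\omega,u)\in\R\times H^1(\R^3;\C)$, $u\ne0$, of
\begin{equation}\label{eq}
-\Delta u+\omega u+\phi_uu=|u|^{p-2}u,
\end{equation}
that is, to a critical point of $I$ on one of the spheres $B_\rho=\{u\in H^1:\|u\|_2=\rho\}$. Let $Q_u$ be the Hessian of $I+\frac\omega2\|\cdot\|_2^2$ at $u$. The \emph{Morse index} $\ind(u)$ is the supremum of the dimensions of the real subspaces of $H^1$ on which $Q_u$ is negative definite. A local minimizer of $I$ on $B_\rho$ has index at most one.

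Bellazzini and Siciliano \cite{BS} obtained stable standing waves from the problem
\begin{equation}\label{minim}
I_\rho=\inf_{B_\rho}I .
\end{equation}
They proved that the set of minimizers is nonempty and orbitally stable if $3<p<10/3$ and $\rho$ is large, and also if $p=8/3$ and $\rho$ is small. The latter case goes back to S\'anchez and Soler \cite{SS}. Small norms were then treated for all $2<p<3$ in \cite{BS2}; see also \cite{CDSS,GPV}. Jeanjean and Luo \cite{JL} found the threshold for the existence of minimizers when $3<p<10/3$. For $p>10/3$, unstable waves of small norm were constructed in \cite{BJL}.

Thus, for $2<p<3$, stable waves are known only under a smallness condition. Is this condition due to the method or to the equation? Positive solutions of arbitrarily large norm do exist: for $2<p<18/7$ they are obtained by rescaling the solutions of \cite{DW,R1}, which concentrate on spheres.

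The available negative results concern absolute minimizers, mostly for the related Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) energy. Lu and Otto \cite{LO} showed that it has no minimizer of large mass (see also \cite{NV}). Frank, Nam and Van Den Bosch \cite{FNV} showed that, in the presence of a nucleus of charge $Z$, a minimizer has mass at most $Z+C$; this was recently extended to molecules in \cite{Wu}. These proofs compare the minimizer with a distant competitor, obtained by cutting off a piece and sending it to infinity. They therefore do not exclude metastable states of large mass, and as far as we know this question has remained open.

Without minimality, one has to work with the equation itself. A solution consists of lumps, and these may be of two kinds:
\begin{itemize}
\item low and wide lumps, whose Coulomb self-interaction is negligible, and which raise the Morse index;
\item lumps of height of order one, which need not raise it, since the Coulomb energy is convex in $|u|^2$.
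\end{itemize}
Lumps of the second kind have to be counted by another mechanism. We regard all the lumps as point charges in equilibrium. The maximum principle bounds their potential, and their mutual forces are repulsive beyond a certain distance. An abstract lemma (Lemma \ref{abs}) shows that in such a system the number of charges of the second kind is controlled linearly by the number of those of the first kind. This leads to our main result, in which nothing is assumed about the sign, the symmetry or the frequency of the solution.

\begin{thm}\label{MT}
Let $2<p<3$. There exists $C=C(p)$ such that every solution of \eqref{eq} satisfies
$$\|u\|_2^2\le C\,(1+\ind(u)).$$
In particular, $I$ has no local minimizer on $B_\rho$ if $\rho^2>2C$.
\end{thm}

\begin{remark}
It follows that any min-max scheme producing solutions with index bounded independently of $\rho$ must fail for large $\rho$. The theorem is false for $3<p<10/3$, by \cite{BS}.
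\end{remark}

The same ideas give a complete list of the stable positive standing waves of large norm. Orbital stability is defined in Section 4.

\begin{thm}\label{stab}
Let $2<p<\frac{10}3$. There exists $\rho_*=\rho_*(p)$ such that the following holds for $\rho>\rho_*$.
\begin{itemize}
\item[(i)] If $p\le3$, every standing wave with a positive profile $u\in B_\rho$ is orbitally unstable.
\item[(ii)] If $p>3$, then up to translations exactly one positive $u\in B_\rho$ is the profile of an orbitally stable standing wave. It is radial, and it is the minimizer of \eqref{minim}.
\end{itemize}
\end{thm}

\begin{remark}
So the range $3<p<10/3$ of \cite{BS} is optimal for large norms, and in that range the minimizers are the only stable positive waves. The description of the minimizers themselves in (ii) is a perturbation argument of a known type (compare \cite{GPV,K,YL}). The new point is that every stable positive wave falls into this perturbative regime. For $p=3$ there are no positive solutions at all (compare \cite{JL,R2}). We do not compute $\rho_*$, and we make no dynamical claim about non-positive profiles.
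\end{remark}

The method also tolerates an attracting nucleus. In Section 5 we prove that every positive solution of the TFDW equation with nuclear charge $Z\ge0$ satisfies
$$\|u\|_2^2\le Z+C\,(1+\ind(u)),$$
with $C$ independent of $Z$. This extends the mass bounds of \cite{LO} and \cite{FNV} from absolute minimizers to all nonnegative local minimizers.

\subsection{Notation}
Integrals are over $\R^3$ unless otherwise indicated, $\|\cdot\|_s$ is the $L^s$-norm, and $B(x,r)$ is the closed ball. We set
$$D(f)=\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy,\qquad E(x)=\frac{x}{|x|^3},\qquad \gamma=\frac4{p-2}>3 .$$
Note that $\gamma>4$ exactly when $p<3$. The letters $c,C$ denote positive constants which may vary from line to line and do not depend on the solution.

\medskip

Section 2 contains the abstract lemma and Section 3 the proof of Theorem \ref{MT}. Theorem \ref{stab} is proved in Section 4, and the TFDW equation is treated in Section 5.

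\section{The equilibrium problem}
Let $\{z_a\}$ be a finite family of points of $\R^3$. Suppose that $N\ge1$ of them are called \emph{heavy} and the other $k\ge0$ are called \emph{light}. Define
\begin{equation}\label{Phi}
\Phi(y)=\sum_{b\text{ heavy}}\frac1{1+|y-z_b|},\qquad h_a=\max\Big\{1,\frac1{\Phi(z_a)}\Big\}.
\end{equation}
Thus $h_a=1$ for heavy points. Throughout this section we assume that $\Phi\le M$ in $\R^3$; necessarily $M\ge1$.

If a ball of radius $r\ge1$ contains $n\geq 1$ heavy points, then $\Phi\ge n/(3r)$ on it. Hence
\begin{equation}\label{count}
n\le3Mr,\qquad h_a\le 3Mr/n\quad\text{for all }z_a\text{ in that ball}.
\end{equation}
Moreover, since $t\mapsto t/(1+|y-z_a|t)$ is increasing and subadditive,
\begin{equation}\label{Philow}
\Phi(y)\ge\frac1{h_a+|y-z_a|}\qquad\text{for all }y\text{ and }a .
\end{equation}

We first group the points by merging balls. This device is familiar from Ginzburg-Landau theory \cite{J,S}.

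\begin{lem}\label{merge}
Let $L\ge1$ and $r_a=Lh_a$. Consider some of the balls $B(z_a,r_a)$, together with at most one extra ball $B(z_*,r_*)$. They can be enclosed in pairwise disjoint balls, called clusters, with the following properties. Here $\xi_a$ is the center of the cluster containing $B(z_a,r_a)$, and the index $*$ is allowed in \emph{(i)} and \emph{(ii)}.
\begin{itemize}
\item[(i)] Each $\xi_a$ is a convex combination of the points $z_b$.
\item[(ii)] If $\xi_a\ne\xi_b$ and $e=\frac{\xi_a-\xi_b}{|\xi_a-\xi_b|}$, then $e\cdot(z_a-z_b)\ge r_a+r_b$.
\item[(iii)] There is $C_0=C_0(L,M)\ge1$ with the following property. Suppose that $N\ge C_0(1+k)$, that $B(\xi,R)$ is a cluster, and that $B(\xi,10R)$ contains at least $N/8$ heavy points. Then the extra ball is present, it lies in this cluster, and $R\le C_0r_*$.
\end{itemize}
\end{lem}

\begin{proof}
Whenever two balls $B(x,r)$, $B(x',r')$ of the current family meet, replace them by the ball with center $(rx+r'x')/(r+r')$ and radius $r+r'$, which contains both. After finitely many steps the balls are disjoint, and (i) holds.

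If $R_a,R_b$ are the radii of the two clusters in (ii), then
$$e\cdot z_a-r_a\ \ge\ e\cdot\xi_a-R_a\ >\ e\cdot\xi_b+R_b\ \ge\ e\cdot z_b+r_b .$$
This proves (ii).

Now let $B(\xi,R)$ be any cluster. Let $R'$ be the sum of the radii of its light balls and, if it contains it, of the extra ball. We claim that
\begin{equation}\label{frost}
R\le e^{32LM}s_0,\qquad s_0=L+4R' .
\end{equation}
Assume $R>s_0$. Undo the mergers, each time passing to the larger of the two balls, until an initial ball is reached; call its center $z$. This gives a nested chain of balls containing $z$. The smallest has radius at most $s_0$, and the radius at most doubles at each step.

Hence, for $s_0\le s\le R$, some ball of the chain has radius in $[s/2,s]$. Its radius is the sum of the radii of the initial balls merged into it, so at least $(s/2-R')/L\ge s/(4L)$ of these are heavy. If $n(t)$ is the number of heavy points in $B(z,t)$, we conclude that $n(t)\ge t/(8L)$ for $2s_0\le t\le2R$. Therefore
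$$M\ge\Phi(z)=\int_0^\infty\frac{n(t)}{(1+t)^2}\,dt\ge\frac1{32L}\log\frac R{s_0},$$
which is \eqref{frost}.

In (iii) we may assume that the cluster is not just the extra ball, so that $R\ge1$. By \eqref{count} with $r=10R$, both $1$ and the numbers $h_a$ of the points in the cluster are at most $240MR/N$. Thus \eqref{frost} gives
$$R\le e^{32LM}\Big(960\,LM\,\frac{1+k}N\,R+4r_*\Big),$$
where the last term occurs only if the cluster contains the extra ball. The assertion follows with $C_0=1920\,LMe^{32LM}$.
\end{proof}

\begin{lem}\label{abs}
Let $L\ge1$ and let $P_{ab}\in\R^3$ satisfy
\begin{equation}\label{balance}
P_{ab}=-P_{ba},\qquad\sum_bP_{ab}=0\quad\text{for every }a .
\end{equation}
Assume that $e\cdot P_{ab}>0$ for every unit vector $e$ such that $e\cdot(z_a-z_b)\ge L(h_a+h_b)$. Then $N<C_0(1+k)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{merge} to all the balls $B(z_a,Lh_a)$, with no extra ball. By \eqref{balance},
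$$\sum_{a,b}(\xi_a-\xi_b)\cdot P_{ab}=0 .$$
By (ii), every term with $\xi_a\ne\xi_b$ is positive. So there is only one cluster. It contains all the heavy points, and (iii) excludes $N\ge C_0(1+k)$.
\end{proof}

\section{Proof of the Main Theorem}
In this section $2<p<10/3$, $(\omega,u)$ solves \eqref{eq}, and $V=\omega+\phi_u$. By elliptic regularity $u\in H^2$, and both $u$ and $\phi_u$ are of class $C^2$ and vanish at infinity. The Hessian is
\begin{align*}
Q_u(v)={}&\int\big(|\nabla v|^2+(V-|u|^{p-2})|v|^2\big)\\
&-(p-2)\int|u|^{p-4}(\re\bar uv)^2+2D(\re\bar uv).
\end{align*}
It is a compact perturbation of $\int(|\nabla v|^2+\omega|v|^2)$. So the index is infinite if $\omega<0$, and from now on we assume $\omega\ge0$.

Kato's inequality gives
\begin{equation}\label{kato}
-\Delta|u|\le(|u|^{p-2}-V)|u| .
\end{equation}
Comparison with $\sinh(t|x-y|)/|x-y|$ then shows that
\begin{equation}\label{comp}
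V-|u|^{p-2}\ge t^2\ \text{ in }B(y,r)\quad\Longrightarrow\quad|u(y)|\le2e^{-tr/2}\max_{B(y,r)}|u| .
\end{equation}

We start with a priori bounds. The idea of comparing $u$ with $\phi_u$ is taken from \cite{R2}.

\begin{lem}\label{apriori}
Let $H=\|u\|_\infty$. Then $\omega\le H^{p-2}$ and $V\le2\pi+H^2+2H^{p-2}$. If $p<3$, then $H\le2$. If $p=3$, there is no solution with $\omega\ge0$.
\end{lem}

\begin{proof}
At a maximum point of $|u|$ we have $V\le H^{p-2}$, by \eqref{kato}. This bounds $\omega$. Next,
$$-\Delta(\phi_u+|u|^2)\le(4\pi+2H^{p-2}-2\phi_u)|u|^2 .$$
So $\phi_u+|u|^2$ is subharmonic on the bounded open set where it exceeds $2\pi+H^2+H^{p-2}$. This set is therefore empty, and the bound on $V$ follows.

At a positive maximum of $|u|-\phi_u/2$ we have $2\pi|u|^2\le|u|^{p-1}$. If $p<3$, this yields $|u|\le1+\phi_u/2$ everywhere. Hence $H\le1+H^{p-2}/2$, and so $H\le2$. If $p=3$, it yields $|u|\le\phi_u/2$ everywhere, and then $H\le H/2$, which is absurd.
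\end{proof}

We now locate the lumps of $u$ by a selection procedure customary in blow-up analysis (compare \cite{PQS}). Define the local length scale $\ell(y)\in(0,\infty]$ by
$$|u(y)|^{p-2}=\ell(y)^{-2},\qquad\text{so that}\quad|u|^2=\ell^{-\gamma}.$$
Let $K\ge16$, and let $z_1$ be a minimum point of $\ell$. Given $z_1,\dots,z_j$, consider the closed set
$$A_j=\{y:\ |y-z_i|\ge K\ell(y)\ \text{ for all }i\le j\}.$$
If $A_j$ is empty we stop. Otherwise we let $z_{j+1}$ be a minimum point of $\ell$ on $A_j$. We call the $z_j$ \emph{centers}, we put $\ell_j=\ell(z_j)$, and we write $d(y)$ for the distance from $y$ to the set of centers.

\begin{lem}\label{centers}
The sequence $\ell_j$ is nondecreasing, and the following hold.
\begin{itemize}
\item[(a)] $|z_i-z_j|\ge K\max\{\ell_i,\ell_j\}$ for $i\ne j$, and $\ell\ge\ell_j/2$ in $B(z_j,K\ell_j/2)$.
\item[(b)] With constants depending only on $p$,
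$$\int_{B(z_j,\ell_j)}|u|^2\ge c\,\ell_j^{3-\gamma},\qquad\int_{B(z_j,\ell_j)}|u|^p\ge c\,\ell_j^{1-\gamma},\qquad\min_{B(z_j,\ell_j)}V\le C\ell_j^{-2}.$$
\item[(c)] For every $\Lambda$, only finitely many centers have $\ell_j\le\Lambda$. If the procedure stops, then $\ell\ge d/K$ and, with $C=C(p,K)$,
\begin{equation}\label{mass}
|u(y)|^2\le C\sum_j(\ell_j+|y-z_j|)^{-\gamma},\qquad\|u\|_2^2\le C\sum_j\ell_j^{3-\gamma}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
The sets $A_j$ decrease, which gives the monotonicity and the first part of (a). The second part is obvious for $j=1$. For $j\ge2$, a point $y\in B(z_j,K\ell_j/2)$ with $\ell(y)<\ell_j/2$ would belong to $A_{j-1}$, contrary to the choice of $z_j$.

By (a) and \eqref{kato}, in $B(z_j,\ell_j)$ we have $|u|\le C|u(z_j)|$ and $-\Delta|u|\le C\ell_j^{-2}|u(z_j)|$. By the mean value inequality, the average of $|u|$ on $B(z_j,c\ell_j)$ is at least $|u(z_j)|/2$ if $c$ is small. This gives the two integral bounds. If $V\ge(4+t^2)\ell_j^{-2}$ in $B(z_j,\ell_j)$, then \eqref{comp} gives $|u(z_j)|\le Ce^{-t/2}|u(z_j)|$. So $t$ is bounded, and (b) follows.

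The centers with $\ell_j\le\Lambda$ are uniformly separated and lie in a bounded set, so they are finitely many. If the procedure stops, then $\ell\ge d/K$ by definition. Together with (a), this gives $\ell(y)\ge c(\ell_j+|y-z_j|)$ when $z_j$ is a center nearest to $y$. Since $\gamma>3$, we obtain \eqref{mass}.
\end{proof}

The number $\ell_j^{4-\gamma}$ measures the Coulomb self-interaction of the $j$-th lump. Lumps for which it is small raise the index. The test functions below are of the type used in \cite{BL,F}.

\begin{lem}\label{index}
For every sufficiently large $K$ there is $\eps_0=\eps_0(p,K)>0$ such that, if $n$ centers satisfy $\ell_j^{4-\gamma}\le\eps_0$, then $\ind(u)\ge3n/4$.
\end{lem}

\begin{proof}
Let $\eta$ be real, Lipschitz and compactly supported. Multiplying \eqref{eq} by $\eta^2\bar u$, we find
$$Q_u(\eta u)=Q^0(\eta)+2D(|u|^2\eta),\qquad Q^0(\eta)=\int|u|^2|\nabla\eta|^2-(p-2)\int|u|^p\eta^2 .$$
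Take $r=K\ell_j/2$ and $\eta_j=(1-|y-z_j|/r)_+^{p/(p-2)}$. In $B(z_j,r)$, Young's inequality gives
$$|u|^2|\nabla\eta_j|^2=Cr^{-2}\big(|u|^p\eta_j^2\big)^{2/p}\le\frac{p-2}2|u|^p\eta_j^2+Cr^{-\gamma-2}.$$
By Lemma \ref{centers}(b), for $K$ large,
$$Q^0(\eta_j)\le-c\,\ell_j^{1-\gamma}+CK^{1-\gamma}\ell_j^{1-\gamma}\le-\frac c2\,\ell_j^{1-\gamma}.$$
By Lemma \ref{centers}(a), $D(|u|^2\eta_j)\le CK^5\ell_j^{4-\gamma}\ell_j^{1-\gamma}$. So, if $\eps_0$ is small, we can multiply each of the $n$ functions $\eta_j$ by a constant so that $Q^0(\eta_j)=-1$ and $2D(|u|^2\eta_j)\le1/4$.

The $\eta_j$ are nonzero on disjoint sets. Hence, for $t\in\R^n$,
$$Q_u\Big(\sum t_j\eta_ju\Big)=-|t|^2+t\cdot\mathcal Mt,$$
where $\mathcal M$ is a positive semidefinite matrix with trace at most $n/4$. At most $n/4$ of its eigenvalues are $\ge1$, and the claim follows.
\end{proof}

From now on $K=K(p)$ is fixed as in Lemma \ref{index}. The remaining lumps are counted by means of Lemma \ref{abs}.

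\begin{prop}\label{force}
Let $H,\Lambda>0$. Assume that $\|u\|_\infty\le H$ and that the procedure stops. Let $N$ be the number of centers with $\ell_j\le\Lambda$, and $k$ the number of the others. Then $N\le C(p,H,\Lambda)\,(1+k)$.
\end{prop}

\begin{proof}
Constants may depend on $p,H,\Lambda$. Assume $N\ge1$, call heavy the centers with $\ell_j\le\Lambda$, and define $\Phi$ and $h_a$ by \eqref{Phi}. Lemmas \ref{apriori} and \ref{centers}(b) give $c\Phi\le V\le C$. So $\Phi\le M$ for a constant $M$ and, by \eqref{Philow},
\begin{equation}\label{Vlow}
V(y)\ge\frac c{h_a+|y-z_a|}.
\end{equation}
Combining this with the last bound in Lemma \ref{centers}(b), we get $\ell_a^2\le C(h_a+\ell_a)$. Hence $\ell_a\le Ch_a$.

\emph{Step 1: localization.} Let $\sigma=H^{-(p-2)/2}$, a lower bound for $\ell$. Set
$$\theta_a(y)=\big(\sigma+d(y)-|y-z_a|\big)_+,\qquad\chi_a=\frac{\theta_a}{\sum_b\theta_b},\qquad\Omega_a=\{\theta_a>0\}.$$
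Since $\sum_b\theta_b\ge\sigma$, the $\chi_a$ form a Lipschitz partition of unity. The field
$$\chi_b\nabla\chi_a-\chi_a\nabla\chi_b=\frac{\theta_b\nabla\theta_a-\theta_a\nabla\theta_b}{(\sum_j\theta_j)^2}$$
is bounded by $4/\sigma$ and vanishes a.e.\ outside $\Omega_a\cap\Omega_b$.

By Lemma \ref{centers}(a), $\chi_a=1$ in $B(z_a,\ell_a)$. In $\Omega_a$ we have $d(y)\ge|y-z_a|-\sigma$, so $|u|^2\le C(1+|y-z_a|)^{-\gamma}$ there. Therefore
\begin{equation}\label{ma}
c\,h_a^{-\gamma}\le m_a:=\int|u|^2\chi_a\le C .
\end{equation}

We claim that
\begin{equation}\label{decay}
|u(y)|+|\nabla u(y)|\le Ce^{-c\sqrt t}\qquad\text{if }y\in\Omega_a,\quad t=|y-z_a|\ge h_a .
\end{equation}
Since $|\Delta u|\le C|u|$, we have $|\nabla u(y)|\le C\max_{B(y,1)}|u|$. So only large $t$ matter. In $B(y,t/2)$ we then have $d\ge t/4$, whence $|u|^{p-2}\le16K^2t^{-2}$. On the other hand, $V\ge c/t$ there by \eqref{Vlow}. Applying \eqref{comp} to the balls $B(y',t/4)$ with $y'\in B(y,1)$, we obtain \eqref{decay}.

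From \eqref{ma} and \eqref{decay},
\begin{equation}\label{dipole}
\int|y-z_a|\,|u|^2\chi_a\le h_am_a+Ce^{-c\sqrt{h_a}}\le Ch_am_a .
\end{equation}

\emph{Step 2: balance of forces.} The stress tensor
$$\mathcal T=\re(\nabla u\otimes\nabla\bar u)-\Big(\frac12|\nabla u|^2+\frac12V|u|^2-\frac1p|u|^p\Big)\mathrm{Id}$$
satisfies $|\mathcal T|\le C(|u|^2+|\nabla u|^2)$. By \eqref{eq}, $\operatorname{div}\mathcal T=-\frac12|u|^2\nabla V$. Hence
\begin{equation}\label{stress}
2\int\mathcal T\nabla\chi_a=\int|u|^2\chi_a\nabla V .
\end{equation}
Define $P_{ab}=F_{ab}+G_{ab}$, where
\begin{align*}
F_{ab}&=\iint(|u|^2\chi_a)(y)\,(|u|^2\chi_b)(y')\,E(y-y')\,dy\,dy',\\
G_{ab}&=2\int\mathcal T\,(\chi_b\nabla\chi_a-\chi_a\nabla\chi_b).
\end{align*}
These vectors are antisymmetric in $a,b$. Since $\nabla V=-E*|u|^2$ and $\sum_b\chi_b=1$, identity \eqref{stress} says that $\sum_bP_{ab}=0$. Thus \eqref{balance} holds.

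\emph{Step 3: repulsion at large distance.} Let $r=|z_a-z_b|\ge4(h_a+h_b)$. Each point of $\Omega_a\cap\Omega_b$ is at distance at least $r/2$ from $z_a$ or from $z_b$. So \eqref{decay} gives $|G_{ab}|\le Ce^{-c\sqrt r}$.

We compare $F_{ab}$ with $m_am_bE(z_a-z_b)$. If $|y-z_a|\le r/4$ and $|y'-z_b|\le r/4$, then
$$|E(y-y')-E(z_a-z_b)|\le Cr^{-3}\big(|y-z_a|+|y'-z_b|\big).$$
By \eqref{dipole}, this region contributes at most $Cm_am_b(h_a+h_b)r^{-3}$ to the difference. The remaining region contributes at most $Ce^{-c\sqrt r}$. This follows from \eqref{decay}, because the convolutions of $|u|^2\chi_a$ and $|u|^2\chi_b$ with $|x|^{-2}$ are bounded.

Finally, $h_a,h_b\le r$ and \eqref{ma} imply $e^{-c\sqrt r}\le Cr^{-2\gamma-3}\le Cm_am_br^{-3}$. Altogether,
$$|P_{ab}-m_am_bE(z_a-z_b)|\le C_1m_am_b(h_a+h_b)r^{-3}.$$
Let $L\ge\max\{16,2C_1\}$. For unit vectors $e$ we conclude that
\begin{equation}\label{repel}
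e\cdot(z_a-z_b)\ge L(h_a+h_b)\ \Longrightarrow\ e\cdot P_{ab}\ge\frac{m_am_b}2\,e\cdot E(z_a-z_b)>0 .
\end{equation}
Lemma \ref{abs} now applies and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
We may assume that $\ind(u)<\infty$, so that $\omega\ge0$. Then $\|u\|_\infty\le2$ by Lemma \ref{apriori}. Since $\gamma>4$, we can define $\Lambda$ by $\Lambda^{4-\gamma}=\eps_0$. By Lemma \ref{index}, the number $k$ of centers with $\ell_j>\Lambda$ is at most $\frac43\ind(u)$. By Lemma \ref{centers}(c) the procedure stops. Proposition \ref{force} shows that the total number of centers is at most $C(1+\ind(u))$. As $\ell_j\ge c$ for all $j$, the conclusion follows from \eqref{mass}.
\end{proof}

\section{The orbital instability}
The standing wave $e^{i\omega t}u$ is \emph{orbitally stable} if for every $\eps>0$ there is $\delta>0$ such that each solution of \eqref{SP} with $\|\psi(0)-u\|_{H^1}<\delta$ satisfies
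$$\sup_{t\ge0}\ \inf_{\theta\in\R,\,y\in\R^3}\|\psi(t)-e^{i\theta}u(\cdot-y)\|_{H^1}<\eps .$$
Otherwise it is \emph{orbitally unstable}.

Let $u>0$ solve \eqref{eq}. For $v=v_1+iv_2$ we have $Q_u(v)=\langle L_+v_1,v_1\rangle+\langle L_-v_2,v_2\rangle$, where
$$L_-=-\Delta+V-u^{p-2},\qquad L_+h=L_-h-(p-2)u^{p-2}h+2u\,\big(|x|^{-1}*(uh)\big).$$
Since $L_-u=0$ and $u>0$, we have $L_-\ge0$ and $\ker L_-=\R u$. In particular $\omega\ge0$.

The next criterion is in the spirit of Grillakis \cite{G} and of Georgiev and Ohta \cite{GO}. We prove it in full, because we must allow a nonlocal term, an arbitrary kernel of $L_+$, and the value $\omega=0$.

\begin{prop}\label{inst}
Let $2<p<10/3$ and let $u>0$ solve \eqref{eq}, with $\ind(u)\ge2$. Then there are $\eps>0$ and initial data arbitrarily close to $u$ in $H^1$ such that the corresponding solutions are, at some positive time, at $H^1$-distance at least $\eps$ from all solutions of \eqref{eq}, of all frequencies. In particular $e^{i\omega t}u$ is orbitally unstable.
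\end{prop}

\begin{proof}
Write $\psi=e^{i\omega t}(u+v)$ and $\mathcal Lv=L_+v_1+iL_-v_2$. Then
$$v_t=Av-i\mathcal R(v),\qquad A=-i\mathcal L .$$
By the Sobolev and Hardy inequalities, the remainder satisfies
\begin{equation}\label{rem}
\|\mathcal R(v)\|_2\le C\|v\|_{H^1}^{1+\beta}\quad\text{for }\|v\|_{H^1}\le1,\qquad\beta=\min\{1,p-2\}.
\end{equation}
In this proof constants may depend on $u$. We have $A=A_0+A_1$, where $A_0=i(\Delta-\omega)$ and $A_1$ is bounded on $L^2$. Let $\lambda$ be the exponential growth bound of $e^{tA}$ on $L^2$.

\emph{Step 1: $\lambda>0$.} Since $L_-\ge0$ and $\ind(u)\ge2$, there is a real $h\in H^2$ with $h\perp u$ and $\langle L_+h,h\rangle<0$. By the spectral theorem, $L_-(L_-+\nu)^{-1}h\to h$ in $H^2$ as $\nu\downarrow0$. So we can find $g\in H^2$ with $L_-g\in H^2$ and $\langle L_+L_-g,L_-g\rangle<0$.

Let $v(t)=e^{tA}L_-g$ and $G(t)=g+\int_0^tv_2$. Then $L_-G=v_1$, and $Q_u(v(t))$ is a negative constant. The function $Y=\langle L_-G,G\rangle$ satisfies $Y(0)>0$, $Y'(0)=0$ and
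$$Y'=2\langle L_-G,v_2\rangle,\qquad Y''=4\langle L_-v_2,v_2\rangle-2Q_u(v)>0 .$$
The Cauchy-Schwarz inequality gives $YY''\ge(Y')^2$. Thus $\log Y$ is convex and strictly increasing for $t>0$, and $Y$ grows exponentially. Since $Y\le\|v_1\|_2\|G\|_2$, we get $\lambda>0$.

\emph{Step 2: an unstable eigenvalue.} The operator $A_1$ is the sum of a multiplication by a bounded matrix vanishing at infinity and of a term with kernel $2u(x)u(y)/|x-y|$. The latter is Hilbert-Schmidt by Hardy's inequality. For $s\ne0$ the operator $e^{sA_0}$ has a bounded kernel. Approximating the matrix by compactly supported ones, we see that $A_1e^{sA_0}A_1$ is compact.

Using Duhamel's formula twice, together with the fact that strong integrals of compact operators are compact \cite[Theorem C.7]{EN}, we find that
$$e^{tA}-e^{tA_0}-\int_0^te^{(t-s)A_0}A_1e^{sA_0}\,ds$$
is compact. So the essential norm of $e^{tA}$ is at most $1+Ct$.

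When the growth bound of a semigroup exceeds its essential growth bound, it is the real part of an eigenvalue of the (complexified) generator \cite[Corollary IV.2.11]{EN}. Hence there is a real $A$-invariant subspace $X\subset H^2$, of dimension one or two, on which $A$ is invertible and $\|e^{tA}f\|_2$ is comparable to $e^{\lambda t}\|f\|_2$.

If $f\in X$ and $\mathcal Lf\in\R u$, then $A^2f=0$, because $A(iu)=0$. So $f=0$. Therefore
\begin{equation}\label{trans}
\|\mathcal Lf+\nu u\|_{H^{-2}}\ge c\|f\|_2\qquad\text{for all }f\in X,\ \nu\in\R .
\end{equation}

\emph{Step 3: the nonlinear flow.} Fix $f_0\in X$ with $\|f_0\|_{H^1}=1$. Take $v(0)=\delta f_0$ and put $f(t)=\delta e^{tA}f_0$, so that $\|f(t)\|_2\le C_2\delta e^{\lambda t}$.

The conserved quantity $I+\frac\omega2\|\cdot\|_2^2$, evaluated at $u+v$, differs from its value at $u$ by $\frac12Q_u(v)+O(\|v\|_{H^1}^{2+\beta})$. Moreover $Q_u(v)\ge\|v\|_{H^1}^2-C\|v\|_2^2$. Hence there is $C_3\ge1$ such that, as long as $\|v\|_{H^1}$ stays below a fixed constant,
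\begin{equation}\label{garding}
\|v(t)\|_{H^1}\le C_3(\|v(t)\|_2+\delta).
\end{equation}

Let $\eta>0$ be small, let $\delta<\eta$, and define $T$ by $\delta e^{\lambda T}=\eta$. Suppose that $t\le T$ and $\|v(s)\|_{H^1}\le2C_3(C_2+2)\delta e^{\lambda s}$ on $[0,t]$. Duhamel's formula, \eqref{rem} and the bound $\|e^{sA}\|\le Ce^{(1+\beta/2)\lambda s}$ give
$$\|v(t)-f(t)\|_2\le C(\delta e^{\lambda t})^{1+\beta}\le\delta e^{\lambda t}.$$
Then \eqref{garding} improves the assumed bound by a factor two. By continuity it holds up to time $T$. Thus
$$\|v(T)\|_{H^1}\le C\eta,\qquad\|v(T)-f(T)\|_2\le C\eta^{1+\beta},\qquad\|f(T)\|_2\ge c\eta .$$

Suppose that $(\tilde\omega,u+\tilde v)$ solves \eqref{eq} and $\|\tilde v-v(T)\|_{H^1}\le\eta^2$. Then
$$\mathcal L\tilde v+\mathcal R(\tilde v)+(\tilde\omega-\omega)(u+\tilde v)=0 .$$
This gives first $|\tilde\omega-\omega|\le C\eta$, and then $\|\mathcal Lf(T)+(\tilde\omega-\omega)u\|_{H^{-2}}\le C\eta^{1+\beta}$. If $\eta$ is fixed small enough, independently of $\delta$, this contradicts \eqref{trans}. The set of solutions of \eqref{eq} is invariant under phase changes, so the proposition holds with $\eps=\eta^2$.
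\end{proof}

\begin{prop}\label{unique}
Let $3<p<10/3$. If $\rho$ is large, there is at most one positive solution $u\in B_\rho$ with $\ind(u)\le1$, up to translations, and it is radial about some point.
\end{prop}

\begin{proof}
We recall that $-\Delta U+U=U^{p-1}$ has a unique positive $H^1$ solution up to translations \cite{GNN,Kw}, which we take radial and decreasing. The kernel of $L_U=-\Delta+1-(p-1)U^{p-2}$ is spanned by the $\partial_iU$ \cite{Kw,W}.

Consider a sequence of positive solutions with index at most one and $\rho\to\infty$. We omit its subscript and pass to subsequences freely.

Now $3<\gamma<4$. By Lemma \ref{centers}(b), $V\ge c\ell_j^{2-\gamma}$ in $B(z_j,\ell_j)$, and hence $\ell_j^{4-\gamma}\le C$. So $\ell_j\le\Lambda$ for some $\Lambda=\Lambda(p)$, and the procedure stops. If $\|u\|_\infty$ were bounded, Proposition \ref{force} with $k=0$ and \eqref{mass} would bound $\rho$. Therefore $\ell_1\to0$. By Lemma \ref{index}, $\ell_j\ge c$ for all $j\ge2$.

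Let $\Phi(y)=\sum_{j\ge2}(1+|y-z_j|)^{-1}$. Lemma \ref{centers}(b) gives $c\Phi\le V$, and then $\Phi(z_i)\le C$ for $i\ge2$. If $z_i$ is nearest to $y$ among these centers, then $\Phi(y)\le2\Phi(z_i)$. So $\Phi\le C$ everywhere, and \eqref{mass} yields
$$\ell_1^2\,\phi_u\le C\ell_1^2\big(\ell_1^{2-\gamma}+\Phi\big)\to0\quad\text{uniformly}.$$

By Lemma \ref{apriori} we may assume $\ell_1^2\omega\to\nu_0\in[0,1]$. The functions $v=\ell_1^{\gamma/2}u(z_1+\ell_1\,\cdot)$ satisfy $0<v\le v(0)=1$. They converge locally to a positive solution $v_0$ of $-\Delta v_0+\nu_0v_0=v_0^{p-1}$. For $\nu_0=0$ there is no such solution \cite{GS}. So $\nu_0>0$ and $\omega\to\infty$.

Since $\omega\le C\ell_j^{-2}$ for every $j$, the point $z_1$ is eventually the only center. Thus $v^2\le C(1+|x|)^{-\gamma}$. It follows that $v\to v_0$ in $L^2$ and, by the equation, in $H^2$. Moreover $v_0=\nu_0^{\gamma/4}U(\sqrt{\nu_0}\,\cdot)$.

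Define $\tau$ by $\rho^2=\tau^{\gamma-3}\|U\|_2^2$, so that $\tau\ell_1\to\sqrt{\nu_0}$. Write $u=\tau^{\gamma/2}w(\tau(\cdot-z_1))$ and $\nu=\omega/\tau^2$. Then $(w,\nu)\to(U,1)$ in $H^2\times\R$. After a small translation, $(w,\nu,0)$ is a solution $(w,\nu,b)\in H^2\times\R\times\R^3$ of
\begin{gather*}
-\Delta w+\nu w+\mu\,\phi_ww-|w|^{p-2}w+b\cdot\nabla U=0,\\
\|w\|_2^2=\|U\|_2^2,\qquad\int w\nabla U=0,
\end{gather*}
where $\mu=\tau^{\gamma-4}\to0$ depends only on $\rho$.

The linearization of this system at $(U,1,0)$, $\mu=0$, is Fredholm of index zero. It is injective. Indeed, let $L_Uh+\nu'U+b'\cdot\nabla U=0$ with $h\perp U,\nabla U$. Testing with $\nabla U$ gives $b'=0$. Testing with $\frac\gamma2U+x\cdot\nabla U$, which $L_U$ maps to $-2U$, gives $(\gamma-3)\nu'=0$. Hence $h=0$.

By the implicit function theorem, for small $\mu$ the system has only one solution near $(U,1,0)$. This solution is radial, since its rotations solve the same system. As the sequence was arbitrary, the proposition follows.
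\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By Proposition \ref{inst}, a stable positive wave has index at most one. So (i) follows from Theorem \ref{MT} if $p<3$, and from Lemma \ref{apriori} if $p=3$.

Let $p>3$ and let $\rho$ be large. By \cite[Theorems 1.1 and 1.2]{BS}, the set of minimizers of \eqref{minim} is nonempty and orbitally stable. If $u$ is a minimizer, so is $|u|$. Hence $|u|>0$ by the maximum principle, and $u$ has constant phase. Minimizers have index at most one, so by Proposition \ref{unique} they form a single orbit under translations and phase changes. The corresponding wave is therefore stable. By the same proposition, every stable positive wave of norm $\rho$ belongs to this orbit.
\end{proof}

\section{Application to the TFDW equation}
In this section $p=8/3$, so $\gamma=6$. For $\kappa>0$ and $Z\ge0$ let
$$J(u)=I(u)+\frac{3\kappa}{10}\int|u|^{10/3}-\frac Z2\int\frac{|u|^2}{|x|}.$$
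The atomic TFDW functional with arbitrary positive coefficients reduces to $J$ by a scaling which multiplies the mass and $Z$ by the same factor. The positive critical points of $J$ on $B_\rho$ solve
\begin{equation}\label{TF}
-\Delta u+Vu+\kappa u^{7/3}=u^{5/3},\qquad V=\omega+\phi_u-\frac Z{|x|}.
\end{equation}
Their index is defined as before, with $J$ in place of $I$.

\begin{thm}\label{ion}
There exists $C=C(\kappa)$ such that, for every $Z\ge0$, every positive solution $u\in H^1$ of \eqref{TF} satisfies
$$\|u\|_2^2\le Z+C\,(1+\ind(u)).$$
In particular, $J$ has no nonnegative local minimizer on $B_\rho$ if $\rho^2>Z+2C$.
\end{thm}

We may assume $\|u\|_2^2>Z$ and $\ind(u)<\infty$. Constants depend only on $\kappa$. The function $u$ is continuous, vanishes at infinity, and is $C^2$ away from the nucleus. Since $u>0$, the operator $-\Delta+V+\kappa u^{4/3}-u^{2/3}$ is nonnegative, and so $\omega\ge0$.

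Let $u_1$ be the product of $u$ and the characteristic function of $\{|x|>1\}$. Write
$$V=\omega+\phi_{u_1}-W,\qquad q=Z-\int_{B(0,1)}u^2 .$$
Thus $W$ is the screened potential of the nucleus and $q$ is its net charge. We first show that the screening is almost complete. Bounds of this kind are classical in the theory without the Dirac term \cite{BeL,So}.

\begin{prop}\label{screen}
We have $|q|\le C$, $\phi_{u_1}\le C$, and $u+|V|\le C$ for $|x|>1/2$. Moreover,
\begin{gather}
|W(x)|\le C|x|^{-1},\quad|\nabla W(x)+qE(x)|\le C|x|^{-3}\qquad(|x|\ge3),\label{W}\\
V(x)\ge-Cr^{-2}-\kappa\max_{B(x,r)}u^{4/3}\qquad(0<r<|x|).\label{Vr}
\end{gather}
\end{prop}

\begin{proof}
The function $V+u$ tends to $\omega$ at infinity, and to $-\infty$ at the origin if $Z>0$. Its mean over large spheres exceeds $\omega$, because $\|u\|_2^2>Z$. So it attains its maximum at a point where it is $C^2$. At that point,
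$$0\le-\Delta(V+u)=u\,(4\pi u+u^{2/3}-\kappa u^{4/3}-V).$$
Hence $V+u\le\sup_{t>0}\{(4\pi+1)t+t^{2/3}-\kappa t^{4/3}\}=C$ everywhere, and $\omega\le C$.

Let $\eta$ be smooth, radial and supported in $B(0,r)$, with $\|\eta\|_2=1$ and $\|\nabla\eta\|_2\le C/r$. We use that $V$ is superharmonic away from the origin, then the nonnegativity of the operator above, and then Jensen's inequality. For $|x|>r$ this gives
\begin{equation}\label{smear}
V(x)\ge V*\eta^2(x)\ge-Cr^{-2}-\kappa\,(u^2*\eta^2)(x)^{2/3}.
\end{equation}
This proves \eqref{Vr}.

Take $r=1/4$. By \eqref{smear}, for a suitable $C$ the function $f=-V*\eta^2-C$ satisfies $\Delta f=4\pi u^2*\eta^2\ge cf_+^{3/2}$ in $\{|x|>1/4\}$. For $|x|>1/2$, compare $f$ in $B(x,1/4)$ with the supersolution $C(\frac1{16}-|y-x|^2)^{-4}$. We get $f(x)\le C$. Hence $V\ge-C$, and so $u\le C$, for $|x|>1/2$.

Interior estimates now bound $\nabla V$ on the unit sphere. Its flux through that sphere is $4\pi q$, so $|q|\le C$. The mean of $V$ over the same sphere is $\omega+\phi_{u_1}(0)-q$, so $\phi_{u_1}(0)\le C$. Since $u_1$ is bounded, $\phi_{u_1}\le C$ in $B(0,2)$, and therefore $|W|\le C$ on $\{|x|=2\}$.

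The function $W$ is harmonic for $|x|>1$ and behaves like $q/|x|$ at infinity. So the maximum principle and the expansion in spherical harmonics give \eqref{W}. Finally, $\phi_{u_1}=V-\omega+W\le C$ for $|x|\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ion}]
\emph{Step 1: centers.} Let $\sigma\in(0,1]$ be a constant lower bound for $\ell$ on $\{|y|>1/2\}$, and let $K\ge16/\sigma$. Put $z_0=0$. For $j\ge0$, let $z_{j+1}$ minimize $\ell$ on
$$\{y:\ |y|\ge1,\ |y-z_i|\ge K\ell(y)\text{ for }0\le i\le j\},$$
as long as this set is nonempty. Then $|z_j|\ge K\ell_j\ge16$ for $j\ge1$, and Lemma \ref{centers}(a) holds for these centers.

By \eqref{Vr} with $r=\ell_j$, we have $V\ge-C\ell_j^{-2}$ in $B(z_j,\ell_j)$. This suffices for the proof of Lemma \ref{centers}(b). In the proof of Lemma \ref{index}, $Q^0(\eta_j)$ acquires the term
$$\frac{4\kappa}3\int u^{10/3}\eta_j^2\le C\ell_j^{-2}\int u^{8/3}\eta_j^2,$$
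which is absorbed when $\ell_j$ is large. So we can fix $K$, and then $\Lambda$, such that the number $k$ of centers with $\ell_j>\Lambda$ is at most $\frac43\ind(u)$.

Call these centers light, and call heavy the other centers with $j\ge1$. Let $N$ be the number of heavy centers. The procedure stops, and $\ell\ge d/K$ for $|y|\ge1$, where $d$ now takes $z_0$ into account. As in \eqref{mass},
$$\|u\|_2^2=Z-q+\|u_1\|_2^2\le Z+C(1+N+k).$$
It remains to prove that $N\le C(1+k)$. We may assume $N\ge1$. Define $\Phi$ and $h_a$ by \eqref{Phi}. Then $c\Phi\le\phi_{u_1}\le C$, so $\Phi\le M$ for a constant $M$.

\emph{Step 2: forces.} Let $\eps\in(0,1)$, and let $n$ be an integer such that $\eps n$ is larger than a suitable constant. They will be fixed in Step 3, and the constants in the present step do not depend on them. We may assume $N\ge8n$.

Let $R_0$ be the least radius such that $B(0,R_0)$ contains at least $n$ heavy centers. By \eqref{count}, $R_0\ge n/(3M)$, so $\eps R_0\ge24$. For $|y|\ge\eps R_0/8$ we have $\Phi(y)\ge n/(|y|+2R_0)\ge\eps n/(17|y|)$. Hence \eqref{W} gives
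\begin{equation}\label{Vout}
V(y)\ge c\,\Phi(y)\ge c/|y|\qquad\text{for }|y|\ge\eps R_0/8 .
\end{equation}

Let $s=R_0$ or $s=\eps R_0$, and call an index $a$ \emph{outer} if $|z_a|>s$. Construct $\chi_a$, $\Omega_a$ as in Proposition \ref{force}, using all the centers including $z_0$. Add the term $-\frac{3\kappa}{10}u^{10/3}\,\mathrm{Id}$ to $\mathcal T$, so that \eqref{stress} holds for outer $a$.

If $a$ is outer and $y\in\Omega_a$, then $|y-z_a|\le|y|+\sigma$. So $|y|\ge|z_a|/3$, and the ball $B(y,|y-z_a|/2)$ lies in $\{|x|\ge s/8\}$. The ball $B(z_a,\ell_a)$ lies there too. By \eqref{Vout}, the proofs of \eqref{ma}, \eqref{decay}, \eqref{dipole} and \eqref{repel} therefore apply to outer indices.

The other centers are treated as a single charge at the origin. Let $\chi_*$ be the sum of their functions $\chi_a$, and let $m_*=\int u_1^2\chi_*$. If $\chi_*(y)>0$ and $|y|\ge4s$, then in $B(y,|y|/4)$ we have $d\ge|y|/4$ and $V\ge c/|y|$. As in \eqref{decay},
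$$u(y)+|\nabla u(y)|\le Ce^{-c\sqrt{|y|}}\quad\text{for such }y,\qquad\int|y|\,u_1^2\chi_*\le4sm_*+C .$$

For outer $a$, define $P_{a*}$ like $P_{ab}$, with $\chi_*$ in place of $\chi_b$ and $u_1^2\chi_*$ in place of $u^2\chi_b$, and add to it the term $\int u^2\chi_a\nabla W$. Then \eqref{stress} becomes
\begin{equation}\label{bal2}
\sum_{b\text{ outer}}P_{ab}+P_{a*}=0 .
\end{equation}
By \eqref{W} and \eqref{dipole}, the added term equals $-qm_aE(z_a)+O(m_ah_a|z_a|^{-3})$. The other terms are estimated as in Step 3 of the proof of Proposition \ref{force}. For $|z_a|\ge16(h_a+s)$ we obtain
$$|P_{a*}-m_a(m_*-q)E(z_a)|\le Cm_a(1+m_*)(h_a+s)|z_a|^{-3}.$$
We can thus fix $L\ge16$ such that \eqref{repel} holds for outer indices and, for unit vectors $e$,
\begin{equation}\label{repel2}
e\cdot z_a\ge L(h_a+s)\ \Longrightarrow\ e\cdot P_{a*}\ge m_a\Big(\frac{m_*}2-C\Big)\,e\cdot E(z_a).
\end{equation}

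\emph{Step 3: conclusion.} Let $C_0=C_0(L,M)$ be as in Lemma \ref{merge}. Set $\eps=1/(12C_0L)$, and then fix $n$ large. We may assume $N\ge C_0(1+k)$.

Apply Lemma \ref{merge} to the balls $B(z_a,Lh_a)$ with $a$ outer, and to the extra ball $B(0,Ls)$. Multiplying \eqref{bal2} by $2(\xi_a-\xi_*)$ and summing, we get
\begin{equation}\label{virial}
\sum_{a,b\text{ outer}}(\xi_a-\xi_b)\cdot P_{ab}+2\sum_{a\text{ outer}}(\xi_a-\xi_*)\cdot P_{a*}=0 .
\end{equation}

First take $s=R_0$. Then $m_*\ge cn$, so the right-hand side in \eqref{repel2} is positive for $n$ large. Every term of \eqref{virial} involving two different clusters is then positive. Hence there is only one cluster, and it contains all the centers. By Lemma \ref{merge}(iii),
\begin{equation}\label{conf}
|z_a|\le2C_0LR_0\qquad\text{for all }a .
\end{equation}

Next take $s=\eps R_0$. We claim that, for every cluster $B(\xi,R)$, the ball $B(\xi,10R)$ contains fewer than $N/8$ heavy centers. Otherwise, by Lemma \ref{merge}(iii), the cluster would contain the origin and $R\le R_0/12$. Then $B(\xi,10R)\subset B(0,11R_0/12)$, and the latter ball contains fewer than $n\le N/8$ heavy centers.

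Call an ordered pair $(a,b)$ of outer heavy indices \emph{good} if neither center lies in the tenfold dilate of the cluster of the other. At least $7N/8$ heavy centers are outer. So the number of good pairs is at least $(7N/8)^2-2N^2/8\ge N^2/2$.

For a good pair, both clusters have radius at most $|z_a-z_b|/9$. Hence $(\xi_a-\xi_b)\cdot(z_a-z_b)\ge\frac79|z_a-z_b|^2$. By \eqref{repel}, \eqref{ma} and \eqref{conf},
$$(\xi_a-\xi_b)\cdot P_{ab}\ge\frac c{|z_a-z_b|}\ge\frac c{R_0}.$$
The other terms in the first sum of \eqref{virial} are nonnegative. By \eqref{repel2}, \eqref{conf} and Lemma \ref{merge}(i), each term of the second sum is at least
$$-C\,\frac{|\xi_a-\xi_*|}{|z_a|^2}\ge-\frac C{\eps^2R_0}.$$
So \eqref{virial} gives $N^2\le C\eps^{-2}(N+k)$. Since $k\le N$, it follows that $N\le C$.

In every case $N\le C(1+k)$, which proves the inequality. A nonnegative local minimizer is positive and has index at most one, whence the last assertion.
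\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. Bahri, P.L. Lions, Solutions of superlinear elliptic equations and their Morse indices, Comm. Pure Appl. Math. 45 (1992), 1205--1215.

\bibitem{BJL} J. Bellazzini, L. Jeanjean, T. Luo, Existence and instability of standing waves with prescribed norm for a class of Schr\"odinger-Poisson equations, Proc. Lond. Math. Soc. 107 (2013), 303--339.

\bibitem{BS} J. Bellazzini, G. Siciliano, Stable standing waves for a class of nonlinear Schr\"odinger-Poisson equations, Z. Angew. Math. Phys. 62 (2011), 267--280.

\bibitem{BS2} J. Bellazzini, G. Siciliano, Scaling properties of functionals and existence of constrained minimizers, J. Funct. Anal. 261 (2011), 2486--2507.

\bibitem{BeL} R. Benguria, E.H. Lieb, The most negative ion in the Thomas-Fermi-von Weizs\"acker theory of atoms and molecules, J. Phys. B 18 (1985), 1045--1059.

\bibitem{CDSS} I. Catto, J. Dolbeault, \'O. S\'anchez, J. Soler, Existence of steady states for the Maxwell-Schr\"odinger-Poisson system: exploring the applicability of the concentration-compactness principle, Math. Models Methods Appl. Sci. 23 (2013), 1915--1938.

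\bibitem{C} T. Cazenave, Semilinear Schr\"odinger equations, Courant Lecture Notes in Mathematics 10, 2003.

\bibitem{DW} T. D'Aprile, J. Wei, On bound states concentrating on spheres for the Maxwell-Schr\"odinger equation, SIAM J. Math. Anal. 37 (2005), 321--342.

\bibitem{EN} K.-J. Engel, R. Nagel, One-parameter semigroups for linear evolution equations, Springer, 2000.

\bibitem{F} A. Farina, On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$, J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{FNV} R.L. Frank, P.T. Nam, H. Van Den Bosch, The ionization conjecture in Thomas-Fermi-Dirac-von Weizs\"acker theory, Comm. Pure Appl. Math. 71 (2018), 577--614.

\bibitem{GO} V. Georgiev, M. Ohta, Nonlinear instability of linearly unstable standing waves for nonlinear Schr\"odinger equations, J. Math. Soc. Japan 64 (2012), 533--548.

\bibitem{GPV} V. Georgiev, F. Prinari, N. Visciglia, On the radiality of constrained minimizers to the Schr\"odinger-Poisson-Slater energy, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 369--376.

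\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{GS} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{G} M. Grillakis, Linearized instability for nonlinear Schr\"odinger and Klein-Gordon equations, Comm. Pure Appl. Math. 41 (1988), 747--774.

\bibitem{JL} L. Jeanjean, T. Luo, Sharp nonexistence results of prescribed $L^2$-norm solutions for some class of Schr\"odinger-Poisson and quasi-linear equations, Z. Angew. Math. Phys. 64 (2013), 937--954.

\bibitem{J} R.L. Jerrard, Lower bounds for generalized Ginzburg-Landau functionals, SIAM J. Math. Anal. 30 (1999), 721--746.

\bibitem{K} H. Kikuchi, Existence and stability of standing waves for Schr\"odinger-Poisson-Slater equation, Adv. Nonlinear Stud. 7 (2007), 403--437.

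\bibitem{Kw} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LO} J. Lu, F. Otto, Nonexistence of a minimizer for Thomas-Fermi-Dirac-von Weizs\"acker model, Comm. Pure Appl. Math. 67 (2014), 1605--1617.

\bibitem{NV} P.T. Nam, H. Van Den Bosch, Nonexistence in Thomas-Fermi-Dirac-von Weizs\"acker theory with small nuclear charges, Math. Phys. Anal. Geom. 20 (2017), Art. 6.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.

\bibitem{R1} D. Ruiz, Semiclassical states for coupled Schr\"odinger-Maxwell equations: concentration around a sphere, Math. Models Methods Appl. Sci. 15 (2005), 141--164.

\bibitem{R2} D. Ruiz, The Schr\"odinger-Poisson equation under the effect of a nonlinear local term, J. Funct. Anal. 237 (2006), 655--674.

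\bibitem{SS} \'O. S\'anchez, J. Soler, Long-time dynamics of the Schr\"odinger-Poisson-Slater system, J. Stat. Phys. 114 (2004), 179--204.

\bibitem{S} E. Sandier, Lower bounds for the energy of unit vector fields and applications, J. Funct. Anal. 152 (1998), 379--403.

\bibitem{So} J.P. Solovej, Universality in the Thomas-Fermi-von Weizs\"acker model of atoms and molecules, Comm. Math. Phys. 129 (1990), 561--598.

\bibitem{W} M.I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{Wu} S. Wu, Uniform ionization bounds in molecular Thomas-Fermi-Dirac-von Weizs\"acker theory, preprint (2026), arXiv:2611.30418.

\bibitem{YL} H. Ye, T. Luo, On the mass concentration of $L^2$-constrained minimizers for a class of Schr\"odinger-Poisson equations, Z. Angew. Math. Phys. 69 (2018).

\end{thebibliography}
\end{document}
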